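\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Optimal constants for linear time approximation of eccentricities in hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an arbitrarily small $\epsilon>0$, the best constants for linear time approximation of the eccentricities of a $\delta$-hyperbolic graph $G=(V,E)$. In $O(|E|/\epsilon)$ time, and without knowing $\delta$, we estimate all eccentricities with an additive one-sided error of at most $(2+\epsilon)\delta$. In the same time we construct a shortest path tree $T$ with $ecc_G(v)\le ecc_T(v)\le ecc_G(v)+(4+\epsilon)\delta+1$ for all $v$. The best previous linear time bound was $6\delta$. Neither the constant 2 nor the constant 4 can be lowered. For every integer $\delta\ge1$, a one-sided error below $2\delta$ in truly subquadratic time, even for the diameter alone, refutes the Orthogonal Vectors Conjecture. Unconditionally, some $\delta$-hyperbolic graph has no spanning tree with error below $4\delta-3$. The same graph shows that the inequality $diam(G)\ge 2rad(G)-4\delta-1$ is sharp up to an additive 3.
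\end{abstract}

\section{Introduction}

The {\it eccentricity} of a vertex is its largest distance to another vertex. Eccentricities determine the diameter, the radius and the center of a network, and their reciprocals serve as centrality indices. Computing them exactly is believed to require essentially quadratic time, even in sparse graphs \cite{RV13}. In general graphs, near-linear time is not expected to give an approximation factor below 2 \cite{BRSVW}. Much more is possible in graphs of small {\it Gromov hyperbolicity} $\delta$, where the error can be made additive and proportional to $\delta$. This paper is about the constant of proportionality.

Chepoi, Dragan, Estellon, Habib and Vax\`es \cite{CDEHV} proved that two breadth-first searches find the diameter up to $2\delta$, and that $diam(G)\ge 2rad(G)-4\delta-1$. Chepoi, Dragan, Habib, Vax\`es and Al-Rasheed \cite{CDHVA} then treated all eccentricities at once. They used Prisner's notion \cite{Pr} of an {\it eccentricity $t$-approximating spanning tree}: a spanning tree $T$ with $ecc_T(v)\le ecc_G(v)+t$ for all $v$. For graphs with $m$ edges and $\tau$-thin triangles, their main theorem gives $t=6\tau+1$ in $O(m)$ time and $t=3\tau+1$ in $O(\tau m)$ time. The journal version \cite{CDHVAj} lowers the second bound to $2\tau$.

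The closest work to ours, and the strongest that we know, is by Dragan and Guarnera \cite{DG}. They obtain $t=6\delta$ in $O(m)$ time and $t=4\delta+1$ in $O(\delta m)$ time. Between these extremes, their bound improves by one unit per additional search. In $O(\delta m)$ time they also estimate all eccentricities from below with error $2\delta$. A vertex of eccentricity at most $rad(G)+3\delta$ can be found in $O(m)$ time, and one of eccentricity at most $rad(G)+2\delta$ in $O(\delta m)$ time \cite{DDHV,DG}. The hardness results in \cite{CDHVA,DG} concern exact computation in graphs of small hyperbolicity; see \cite{Du} for a recent study of the exact center problem. They do not tell whether the coefficients of $\delta$ are necessary.

Our first result brings the errors of the $O(\delta m)$ time algorithms into linear time, at the cost of $\epsilon\delta$ for any fixed $\epsilon>0$ (Corollary \ref{cor:rad} and Theorems \ref{th:tree}, \ref{th:ecc}).

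\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Error in linear time & previous & this paper & lower bound\\ \hline
all eccentricities, one-sided & $6\delta$ & $(2+\epsilon)\delta$ & $2\delta$ (conditional)\\
spanning tree & $6\delta$ & $(4+\epsilon)\delta+1$ & $4\delta-3$\\
spanning tree, $\tau$-thin triangles & $6\tau+1$ & $(2+\epsilon)\tau+1$ & \\
almost central vertex & $3\delta$ & $2\delta$ & \\ \hline
\end{tabular}
\end{center}

The algorithm follows the scheme of \cite{CDHVA,DG}, and the change is simple. We do not wait for repeated searches to reach a mutually distant pair of vertices. We use the step at which they made the least progress.

Most of the paper is devoted to the two new lower bounds in the last column. Theorem \ref{th:ov} shows that, for every integer $\delta\ge 1$, it is hard to distinguish $\delta$-hyperbolic graphs of diameter at most $4\delta$ from those of diameter at least $6\delta$. Under the Orthogonal Vectors Conjecture, the error of the double search of \cite{CDEHV} is therefore exactly optimal among truly subquadratic algorithms. Theorem \ref{th:lower} gives $\delta$-hyperbolic graphs with diameter at most $4\delta$ and radius at least $4\delta-1$. So the coefficient 4 for spanning trees cannot be improved in any amount of time.

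\section{Preliminaries}

\subsection{Eccentricity, diameter, radius}

Graphs are finite, simple, connected, unweighted and undirected, unless called digraphs. We write $d(u,v)$ for the distance in the graph under discussion, and call shortest paths {\it geodesics}. Set $ecc_G(v)=\max_u d(v,u)$, and let $F(v)$ be the set of vertices attaining this maximum. The smallest and largest eccentricities are $rad(G)$ and $diam(G)$. One breadth-first search $BFS(v)$ yields, in $O(|E|)$ time, all distances from $v$ and a shortest path tree rooted at $v$. A tree $T$ satisfies $diam(T)\ge 2rad(T)-1$, and all its eccentricities can be computed in linear time.

\subsection{Hyperbolicity and thinness}

A graph is {\it $\delta$-hyperbolic} if all vertices $x,y,u,v$ satisfy
\begin{equation}\label{eq:4pt}
d(x,y)+d(u,v)\le\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+2\delta .
\end{equation}
Trees are 0-hyperbolic, and attaching pendant paths preserves $\delta$-hyperbolicity.

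Put $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ and regard edges as unit segments. A graph has {\it $\tau$-thin triangles} if, for all vertices $x,y,z$, all geodesics from $x$ to $y$ and from $x$ to $z$, and all $0\le t\le (y|z)_x$, the points of these two geodesics at distance $t$ from $x$ are within distance $\tau$. Such a graph is $\tau$-hyperbolic \cite[Proposition 1]{CDHVA}. Note that \cite{CDHVA} uses the letter $\delta$ for our $\tau$.

The following facts are known (see \cite{CDEHV,CDHVA,DG}). We include the short proofs.

\begin{proposition}\label{pr:known}
\begin{enumerate}
\item[$(a)$] In any metric space, (\ref{eq:4pt}) holds if $d(x,y)\le2\delta$ or $d(u,v)\le 2\delta$.
\item[$(b)$] If $G$ is $\delta$-hyperbolic and $y\in F(x)$, then $ecc_G(y)\ge diam(G)-2\delta$.
\item[$(c)$] Let $G$ be $\delta$-hyperbolic with $\tau$-thin triangles, and let $\lambda=\min\{2\delta,\tau\}$. For every vertex $c$ of an $(x,y)$-geodesic and every vertex $v$,
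$$d(c,v)\le\max\{d(x,v)-d(x,c),\ d(y,v)-d(y,c)\}+\lambda .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The two sums on the right of (\ref{eq:4pt}) add up to at least $2d(x,y)$, and also to at least $2d(u,v)$. Hence the larger one is at least $\max\{d(x,y),d(u,v)\}$.

(b) For a diametral pair $u,v$, the right side of (\ref{eq:4pt}) is at most $d(x,y)+ecc_G(y)+2\delta$.

(c) For the bound with $2\delta$, take $u=c$ in (\ref{eq:4pt}) and subtract $d(x,y)=d(x,c)+d(c,y)$. For the bound with $\tau$, we may assume that $d(x,c)\le(y|v)_x$, because $(y|v)_x+(x|v)_y=d(x,y)$. Then $c$ is within $\tau$ of the vertex of an $(x,v)$-geodesic at distance $d(x,c)$ from $x$. \qed
\end{proof}

\section{Approximating eccentricities in linear time}

We first identify the error that no fast algorithm can beat, and then give algorithms that approach it.

\subsection{A conditional lower bound for every $\delta$}

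We use the following conjecture in its randomized form. It follows from the Strong Exponential Time Hypothesis for randomized algorithms \cite{Wi}.

\medskip
{\it Orthogonal Vectors Conjecture.} For each $\eta>0$ there is a $c$ such that no bounded-error algorithm running in $O(N^{2-\eta})$ time decides, for two lists $A,B$ of $N$ subsets of a universe of size $c\log N$, whether some member of $A$ is disjoint from some member of $B$.
\medskip

As in \cite{RV13}, we start from the incidence graph of sets and elements. Subdividing its edges widens the gap between the two possible diameters, but it also creates long cycles that raise the hyperbolicity too much. We fill these cycles with pieces of the square grid.

Fix an integer $\delta\ge1$ and a list $\mathcal F$ of nonempty sets. Different entries of the list are treated as different objects. For each $s\in\mathcal F$ and each $u\in s$, take a {\it page} with vertices
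$$(s,u,i,j),\qquad 0\le j\le i\le\delta ,$$
two of which are adjacent when $|i-i'|+|j-j'|=1$. Any two vertices of a page are joined inside it by a path of length $|i-i'|+|j-j'|$. Glue the pages by the following identifications, merging parallel edges:
\begin{itemize}
\item for fixed $s$ and $i$, identify the vertices $(s,u,i,i)$ over all $u\in s$;
\item for fixed $u$ and $i$, identify the vertices $(s,u,i,0)$ over all $s\ni u$;
\item identify all vertices $(s,u,0,0)$ into one vertex $h$.
\end{itemize}
Call the resulting graph $H$. We write $s$ for its vertex $(s,u,\delta,\delta)$ and $u$ for its vertex $(s,u,\delta,0)$.

\begin{proposition}\label{pr:dist}
Let $s\ne t$ be members of $\mathcal F$, and let $u\ne v$ be elements of $\bigcup\mathcal F$. In $H$ we have:
\begin{enumerate}
\item[$(a)$] $d(s,u)=\delta$ if $u\in s$, and $d(s,u)=3\delta$ otherwise;
\item[$(b)$] $d(s,t)=2\delta$ if $s\cap t\ne\emptyset$, and $d(s,t)=4\delta$ otherwise;
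\item[$(c)$] $d(u,v)=2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each element is joined by paths of length $\delta$ to $h$ and to every set containing it. This gives all the upper bounds. For the lower bounds, define
$$\varphi_s(r,w,i,j)=\begin{cases}
2\delta-i-j&\text{if } r=s,\\
2\delta-i+j&\text{if } r\ne s,\ w\in s,\\
2\delta+i-j&\text{if } r\cap s\ne\emptyset,\ w\notin s,\\
2\delta+i+j&\text{if } r\cap s=\emptyset,
\end{cases}$$
$$\psi_u(r,w,i,j)=\begin{cases}
\delta-i+j&\text{if } w=u,\\
\delta+i-j&\text{if } w\ne u.
\end{cases}$$
Both functions are independent of $w$ when $i=j$, independent of $r$ when $j=0$, and constant when $i=j=0$. So they are well defined on $H$. They change by one along every edge, and $\varphi_s(s)=\psi_u(u)=0$. Hence $d(s,\cdot)\ge\varphi_s$ and $d(u,\cdot)\ge\psi_u$, which gives the lower bounds. \qed
\end{proof}

Call a pair of vertices {\it extreme} if it is $\{s,u\}$ with $u\notin s$, or $\{s,t\}$ with $s\cap t=\emptyset$.

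\begin{proposition}\label{pr:extend}
Any two vertices $p,q$ of $H$ with $d(p,q)>2\delta$ lie on a common geodesic whose ends form an extreme pair.
\end{proposition}

\begin{proof}
Write $p=(s,u,i,j)$ and $q=(t,v,i',j')$, where without loss of generality $j\le j'$.

Suppose that $u\in t$; this includes the case $s=t$. The walk
$$p\to(s,u,j',0)=(t,u,j',0)\to(t,u,j',j')=(t,v,j',j')\to q$$
has length $(|i-j'|+j)+j'+(i'-j')=|i-j'|+j+i'$. This is at most $i+i'$ if $i\ge j'$, and at most $j'+i'$ if $i<j'$. In both cases $d(p,q)\le2\delta$, a contradiction. Thus $u\notin t$.

If there is an element $w\in s\cap t$, consider the walk
\begin{align*}
p&\to(s,u,j,j)=(s,w,j,j)\to(s,w,j,0)=(t,w,j,0)\\
&\to(t,w,j,j)=(t,v,j,j)\to q .
\end{align*}
Its length is $(i-j)+j+j+(i'+j'-2j)=i+i'+j'-j$. Precede it by a path of length $\delta-i+j$ from $u$ to $p$, and follow it by a path of length $2\delta-i'-j'$ from $q$ to $t$. The total length is $3\delta=d(u,t)$, so the result is a geodesic.

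If $s\cap t=\emptyset$, the walk $s\to p\to h\to q\to t$ has length $4\delta=d(s,t)$. \qed
\end{proof}

\begin{proposition}\label{pr:hyp}
If at most one pair of members of $\mathcal F$ is disjoint, then $H$ is $\delta$-hyperbolic.
\end{proposition}

\begin{proof}
We verify (\ref{eq:4pt}) by the usual reduction to far-apart pairs (cf. \cite{CCL}). By Proposition \ref{pr:known}(a), we may assume that both distances on the left exceed $2\delta$. Replace one of these two pairs by the ends of the geodesic from Proposition \ref{pr:extend}. The left side grows by the total distance that the two vertices move, and each sum on the right grows by at most that much. Doing the same with the other pair, we may assume that both pairs are extreme. If they coincide, (\ref{eq:4pt}) is trivial. Two cases remain.

Let the pairs be $\{s,u\}$ and $\{t,v\}$, with $u\notin s$ and $v\notin t$. The left side is $6\delta$. If $s=t$ or $u=v$, then $d(s,v)+d(t,u)=6\delta$. Otherwise $d(s,t)+d(u,v)\ge4\delta$.

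Let the pairs be $\{s,t\}$ and $\{r,u\}$, with $s\cap t=\emptyset$ and $u\notin r$. The left side is $7\delta$. If $r$ is one of $s,t$, say $r=s$, then $d(s,u)+d(t,r)=7\delta$. Otherwise, $u$ is missing from one of $s,t$, say from $s$, and $d(s,u)+d(t,r)\ge5\delta$. \qed
\end{proof}

\begin{theorem}\label{th:ov}
Fix an integer $\delta\ge1$ and $0<\eta<1$. Under the Orthogonal Vectors Conjecture, no $O(|E|^{2-\eta})$ time algorithm distinguishes $\delta$-hyperbolic graphs of diameter at most $4\delta$ from $\delta$-hyperbolic graphs of diameter at least $6\delta$. In particular, no such algorithm estimates the diameter, or all eccentricities, of $\delta$-hyperbolic graphs with a one-sided error smaller than $2\delta$.
\end{theorem}

\begin{proof}
Given lists $A,B$, add one new element to all members of $A$ and another to all members of $B$. Let $\mathcal F$ be the combined list. Its disjoint pairs are exactly the solutions of the instance. Obtain $G$ from $H$ by attaching a pendant path of length $\delta$ to every $s\in\mathcal F$. For fixed $c$ and $\delta$, this graph has $O(N\log N)$ edges and is built in near-linear time.

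If there is at most one solution, $G$ is $\delta$-hyperbolic by Proposition \ref{pr:hyp}. If there is none, then $diam(H)\le3\delta$ by Proposition \ref{pr:extend}, and any two members of $\mathcal F$ are at distance $2\delta$. Hence $diam(G)\le4\delta$. If there is a solution, then $diam(G)\ge6\delta$.

It remains to isolate one solution, which we do by standard subsampling (cf. \cite{VV}). For $1\le a,b\le\lceil\log_2N\rceil+1$, form $A_a\subseteq A$ and $B_b\subseteq B$ by keeping members independently with probabilities $2^{-a}$ and $2^{-b}$. Suppose that $\alpha\ge1$ members of $A$ occur in solutions. For the $a$ with $\frac14<\alpha2^{-a}\le\frac12$, exactly one of them is kept with probability at least $\alpha2^{-a}(1-\alpha2^{-a})\ge\frac18$. Given this member, the same argument applies to its partners in $B$. So, with probability at least $1/64$, some instance $(A_a,B_b)$ has exactly one solution.

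Run the supposed algorithm on the graphs of all instances $(A_a,B_b)$ with nonempty lists, stopping it when it exceeds its time bound. If it is randomized, first reduce its error probability to $1/N$ by repetition. Accept if some run reports a large diameter. If $(A,B)$ has no solution, all these graphs are $\delta$-hyperbolic with diameter at most $4\delta$, so we accept with probability $o(1)$. Otherwise we accept with probability at least $1/64-o(1)$. A constant number of repetitions gives a bounded-error algorithm with running time $N^{2-\eta}\log^{O(1)}N$ for every $c$, contrary to the conjecture. \qed
\end{proof}

\subsection{Additive approximations from a few searches}

In this subsection, $G$ is a $\delta$-hyperbolic graph with $\tau$-thin triangles, and $\lambda=\min\{2\delta,\tau\}$. The algorithms are given neither parameter, unless stated otherwise.

The next proposition extends the estimates of \cite{CDHVAj,DG} for mutually distant vertices, which is the case $g=0$.

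\begin{proposition}\label{pr:gap}
Let $y\in F(x)$, $\ell=d(x,y)$ and $g=ecc_G(y)-ecc_G(x)\ge0$.
\begin{enumerate}
\item[$(a)$] For every vertex $v$, the number $M(v)=\max\{d(v,x),d(v,y)\}$ satisfies $M(v)\le ecc_G(v)\le M(v)+2\delta+g$.
\item[$(b)$] Let $c$ be the vertex of an $(x,y)$-geodesic with $d(x,c)=\lfloor\ell/2\rfloor$, and let $T$ be a $BFS(c)$-tree. Then $ecc_T(v)\le ecc_G(v)+2\lambda+\max\{1,g\}$ for every vertex $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every vertex is within $\ell$ of $x$ and within $\ell+g$ of $y$.

(a) The first inequality is clear. For $u\in F(v)$, (\ref{eq:4pt}) gives $\ell+ecc_G(v)\le M(v)+\ell+g+2\delta$.

(b) Proposition \ref{pr:known}(c), applied to $v$ and to a vertex of $F(c)$, gives
\begin{align*}
d(v,c)&\le ecc_G(v)-\lfloor\ell/2\rfloor+\lambda,\\
ecc_G(c)&\le\max\{\lceil\ell/2\rceil,\ \lfloor\ell/2\rfloor+g\}+\lambda\le\lfloor\ell/2\rfloor+\max\{1,g\}+\lambda .
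\end{align*}
Since $T$ preserves distances from $c$, we have $ecc_T(v)\le d(v,c)+ecc_G(c)$. Adding the two bounds finishes the proof. \qed
\end{proof}

\begin{proposition}\label{pr:sweep}
For every integer $k\ge1$, $k+2$ breadth-first searches suffice to find vertices $x$ and $y\in F(x)$ with $ecc_G(y)-ecc_G(x)\le\lfloor2\delta/k\rfloor$.
\end{proposition}

\begin{proof}
Choose any $v_0$, and search successively from $v_0,\dots,v_{k+1}$, where $v_{i+1}\in F(v_i)$. By Proposition \ref{pr:known}(b),
$$diam(G)-2\delta\le ecc_G(v_1)\le\dots\le ecc_G(v_{k+1})\le diam(G).$$
So the $k$ nonnegative integers $ecc_G(v_{i+1})-ecc_G(v_i)$, $1\le i\le k$, have sum at most $2\delta$. Return the pair $v_i,v_{i+1}$ with the smallest difference. \qed
\end{proof}

\subsubsection{Radius.}
It is shown in \cite{CDHVA} that, for $y\in F(x)$, the vertex of an $(x,y)$-geodesic at distance $rad(G)$ from $y$ is almost central. The unknown number $rad(G)$ can be replaced there by one that is easy to compute.

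\begin{corollary}\label{cor:rad}
Two breadth-first searches suffice to find a vertex $c$ with $ecc_G(c)\le rad(G)+\min\{2\delta,\tau\}$.
\end{corollary}

\begin{proof}
Take any $x$ and $y\in F(x)$, and put $r=\lceil ecc_G(y)/2\rceil$. Then $r\le rad(G)\le d(x,y)$. Let $c$ be the vertex of an $(x,y)$-geodesic at distance $r$ from $y$. Every vertex $v$ satisfies $d(x,v)-d(x,c)\le d(x,y)-d(x,c)=r$ and $d(y,v)-d(y,c)\le r$. Now apply Proposition \ref{pr:known}(c). \qed
\end{proof}

\subsubsection{All eccentricities.}
Apply Proposition \ref{pr:gap}(b) to the pair found in Proposition \ref{pr:sweep}, and recall that a graph with $\tau$-thin triangles is $\tau$-hyperbolic. This gives the following result.

\begin{theorem}\label{th:tree}
Given a graph $G=(V,E)$ and an integer $k\ge1$, one can construct in $O(k|E|)$ time a shortest path tree $T$ such that, for all $v\in V$:
\begin{enumerate}
\item[(1)] $ecc_T(v)\le ecc_G(v)+4\delta+\max\{1,\lfloor2\delta/k\rfloor\}$ if $G$ is $\delta$-hyperbolic;
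\item[(2)] $ecc_T(v)\le ecc_G(v)+2\tau+\max\{1,\lfloor2\tau/k\rfloor\}$ if $G$ has $\tau$-thin triangles.
\end{enumerate}
\end{theorem}

The eccentricities of $T$ estimate those of $G$ from above. If no tree is required, Proposition \ref{pr:gap}(a) does better, with the estimates $M(v)$ and $M(v)+2\delta+g$.

\begin{theorem}\label{th:ecc}
Let $G=(V,E)$ be $\delta$-hyperbolic and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(1)] Without knowing $\delta$, one can compute in $O(k|E|)$ total time numbers $\check e(v)$, $v\in V$, with $ecc_G(v)-2\delta-\lfloor2\delta/k\rfloor\le\check e(v)\le ecc_G(v)$.
\item[(2)] Given $\delta$, one can compute in the same time numbers $\hat e(v)$, $v\in V$, with $ecc_G(v)\le\hat e(v)\le ecc_G(v)+2\delta+\lfloor2\delta/k\rfloor$.
\end{enumerate}
\end{theorem}

The choice $k=\lceil2/\epsilon\rceil$ gives the bounds stated in the introduction.

\section{A lower bound for all spanning trees}

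Theorem \ref{th:tree} loses a factor of two against Theorem \ref{th:ecc}. We show that spanning trees must lose it, by constructing a $\delta$-hyperbolic graph whose radius and diameter are both close to $4\delta$. Representing vertices by distance-like vectors under the maximum norm is an idea from the theory of injective hulls \cite{La}. The only external result we use is the following theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu, which rests on work of Haight \cite{Ha} in additive number theory.

\begin{proposition}[\cite{AHLNVW}]\label{pr:digraph}
For all positive integers $k$ and $l$, there is a finite digraph in which every directed cycle has length at least $k$, and every set $S$ of at most $l$ vertices is dominated, that is, some vertex has an arc to each vertex of $S$.
\end{proposition}

Fix an integer $\delta\ge1$ and put $K=2\delta$. Take such a digraph for $k=K$ and $l=4^K$. Let $W$ be its vertex set and $\ell(i,j)$ its directed distance, possibly infinite. For $i\ne j$ we have $\ell(i,j)+\ell(j,i)\ge K$. So we may define $a(i,i)=0$ and, for $i\ne j$,
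$$a(i,j)=\begin{cases}
\ell(i,j)&\text{if }\ell(i,j)<\delta,\\
K-\ell(j,i)&\text{if }\ell(j,i)<\delta,\\
\delta&\text{otherwise.}
\end{cases}$$

\begin{proposition}\label{pr:a}
The function $a$ is nonnegative, and for all $i,j,k\in W$:
\begin{enumerate}
\item[$(a)$] $a(i,j)+a(j,i)=K$ if $i\ne j$;
\item[$(b)$] $a(i,k)=K-1$ if there is an arc from $k$ to $i$;
\item[$(c)$] $a(i,k)\le a(i,j)+a(j,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything except (c) for distinct $i,j,k$ is immediate. By (a), that case amounts to $a(i,j)+a(j,k)+a(k,i)\ge K$. A term smaller than $\delta$ equals the corresponding directed distance. If at most one term is smaller than $\delta$, the inequality is clear. If all three are, their sum is the length of a closed directed walk, hence at least $K$.

Otherwise, by cyclic symmetry, $a(i,j),a(j,k)<\delta\le a(k,i)$. Put $b=a(i,j)+a(j,k)$. If $b\ge\delta$, we are done. If $b<\delta$, then $\ell(i,k)\le b<\delta$, so $a(k,i)\ge K-b$. \qed
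\end{proof}

Let $R$ be a finite list of pairs $(i,r)$, with $i\in W$ and $r$ a nonnegative integer. Its {\it weight}, modelled on the sum in Kraft's inequality, is $\sum_{(i,r)\in R}4^{-r}$. Define
$$f_R(j)=\min\Big\{K,\ \min_{(i,r)\in R}\big(r+a(i,j)\big)\Big\},\qquad j\in W .$$
A {\it profile} is a function $f_R$ for which $R$ has weight at most 4.

\begin{proposition}\label{pr:profile}
Let $f$ be a profile.
\begin{enumerate}
\item[$(a)$] $f(j)\le f(i)+a(i,j)$ for all $i,j\in W$.
\item[$(b)$] $f(k)\ge K-1$ for some $k\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Proposition \ref{pr:a}(c). For (b), let $f=f_R$ with $R$ of weight at most 4. At most $4^K$ pairs $(i,r)\in R$ have $r<K$. Choose $k$ dominating their first components, and apply Proposition \ref{pr:a}(b). \qed
\end{proof}

For $x\in\mathbb Z^W$, write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. Operations on vectors are coordinatewise, and a number stands for a constant vector. Let $X$ be the set of all $x\in\{-K,\dots,K\}^W$ such that $x$ has at most one negative coordinate and $x^+$ is a profile. For $x,y\in X$, put
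$$\sigma(x,y)=\|x^--y^-\|_1,\qquad \rho(x,y)=\max\{\|x-y\|_\infty,\ \sigma(x,y)\}.$$
Then $\rho$ is an integer-valued metric on $X$. The vectors $x^-$ lie on the coordinate half-axes, which form a star under the $\ell_1$-distance. Hence $\sigma$ satisfies (\ref{eq:4pt}) with no additive term. Since $\|x^+-y^+\|_\infty\le K$, we also have
\begin{equation}\label{eq:sigma}
\sigma\le\rho\le\sigma+K .
\end{equation}
Let $G_\delta$ be the graph on $X$ in which $x$ and $y$ are adjacent when $\rho(x,y)=1$.

\begin{proposition}\label{pr:geo}
The graph $G_\delta$ is connected, and its distance function is $\rho$.
\end{proposition}

\begin{proof}
By the triangle inequality, the graph distance is at least $\rho$. For the converse we use induction on $\rho(x,y)$. Let $\rho(x,y)=p+q$ with integers $p,q\ge1$. It suffices to find $z\in X$ with $\rho(x,z)\le p$ and $\rho(y,z)\le q$.

Put $\mu=\min\{x+p,\ y+q,\ K\}$. From $\|x-y\|_\infty\le p+q$ we get
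\begin{equation}\label{eq:mu}
\|\mu-x\|_\infty\le p,\qquad\|\mu-y\|_\infty\le q .
\end{equation}
The vector $\mu$ has at most one negative coordinate. Indeed, otherwise $x_i<-p$ and $y_j<-q$ for some $i\ne j$, and then $\sigma(x,y)>p+q$.

We now replace $\mu^+$ by a profile. Let $I=\{i: x_i<0\text{ or }y_i<0\}$, so $|I|\le2$. Take lists of weight at most 4 defining $x^+$ and $y^+$, and increase their second components by $p$ and by $q$, respectively. Join the two lists and add the pairs $(i,\mu_i^+)$, $i\in I$. The new list has weight at most $1+1+2=4$. Its profile is
$$f(j)=\min\Big\{K,\ x_j^++p,\ y_j^++q,\ \min_{i\in I}\big(\mu_i^++a(i,j)\big)\Big\}.$$
We claim that
\begin{equation}\label{eq:f}
\max\{x^+-p,\ y^+-q\}\le f\le\mu^+ .
\end{equation}
The upper bound comes from the last term if $j\in I$, and from the first three terms if $j\notin I$. For the lower bound, the first three terms are at least $x_j^+-p$, because $x_j^+\le K$ and $|x_j^+-y_j^+|\le p+q$. By (\ref{eq:mu}) and Proposition \ref{pr:profile}(a), we also have
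$$\mu_i^++a(i,j)\ge x_i^+-p+a(i,j)\ge x_j^+-p .$$
The argument for $y$ is the same, so (\ref{eq:f}) holds.

Set $z=f-\mu^-$. By (\ref{eq:f}), $f$ vanishes where $\mu$ is negative. Thus $z^+=f$, $z^-=\mu^-$, and $z\in X$. If $\mu_j<0$, then $z_j=\mu_j$. Otherwise $\max\{x_j-p,y_j-q\}\le z_j\le\mu_j$. Together with (\ref{eq:mu}), this gives $\|z-x\|_\infty\le p$ and $\|z-y\|_\infty\le q$.

Finally, $\sigma(x,z)\le\|x-z\|_\infty$ unless $x_i<0$ and $z_j<0$ for some $i\ne j$. In that case $x_j\ge0$, so $z_j=\mu_j=y_j+q$ and
$$\sigma(x,z)=-x_i-y_j-q=\sigma(x,y)-q\le p .$$
Hence $\rho(x,z)\le p$. Symmetrically, $\rho(y,z)\le q$. \qed
\end{proof}

\begin{proposition}\label{pr:hyp2}
The graph $G_\delta$ is $\delta$-hyperbolic.
\end{proposition}

\begin{proof}
Let $x,y,u,v\in X$ and $S=\rho(x,y)+\rho(u,v)$. We must show that one of the other two distance sums is at least $S-K$.

Suppose that $\rho=\sigma$ on one of the pairs $\{x,y\}$, $\{u,v\}$. By (\ref{eq:sigma}), $S-K\le\sigma(x,y)+\sigma(u,v)$. The four-point condition for $\sigma$ and the inequality $\sigma\le\rho$ then give the claim. If $\rho\le K$ on one of the two pairs, Proposition \ref{pr:known}(a) applies.

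In the remaining case, after exchanging names within the pairs if needed, there are $i,j\in W$ with
$$\rho(x,y)=y_i-x_i>K,\qquad\rho(u,v)=v_j-u_j>K .$$
All coordinates lie in $[-K,K]$, so $x_i<0<y_i$ and $u_j<0<v_j$.

Suppose that $v_i\ge0$ and $y_j\ge0$. Proposition \ref{pr:profile}(a) gives $y_i-y_j\le a(j,i)$ and $v_j-v_i\le a(i,j)$. Therefore
\begin{align*}
\rho(x,v)+\rho(y,u)&\ge(v_i-x_i)+(y_j-u_j)\\
&=S-(y_i-y_j)-(v_j-v_i)\\
&\ge S-a(j,i)-a(i,j)\ge S-K .
\end{align*}
Otherwise, by symmetry, we may assume that $v_i<0$. Then $i\ne j$, and
$$\rho(x,u)+\rho(y,v)\ge\sigma(x,u)+(y_i-v_i)\ge-x_i-u_j+y_i=S-v_j\ge S-K .$$
\qed
\end{proof}

\begin{theorem}\label{th:lower}
For every integer $\delta\ge1$, the $\delta$-hyperbolic graph $G_\delta$ satisfies $diam(G_\delta)\le4\delta$ and $rad(G_\delta)\ge4\delta-1$. Every spanning tree $T$ of $G_\delta$ has a vertex $v$ with $ecc_T(v)\ge ecc_{G_\delta}(v)+4\delta-3$.
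\end{theorem}

\begin{proof}
By definition $\rho\le2K$, which bounds the diameter. Let $x\in X$. By Proposition \ref{pr:profile}(b), $x_k\ge K-1$ for some $k$. Define $w$ by $w_k=-K$ and $w_j=a(k,j)$ for $j\ne k$. Then $w^+$ is the profile of the single pair $(k,0)$, so $w\in X$. Since $\rho(x,w)\ge2K-1$, the radius is at least $4\delta-1$.

A spanning tree $T$ therefore has
$$diam(T)\ge2rad(T)-1\ge2rad(G_\delta)-1\ge8\delta-3 .$$
An end $v$ of a longest path of $T$ satisfies $ecc_T(v)-ecc_{G_\delta}(v)\ge8\delta-3-4\delta$. \qed
\end{proof}

Thus the smallest $t$ for which all $\delta$-hyperbolic graphs have an eccentricity $t$-approximating spanning tree lies between $4\delta-3$ and the bound $4\delta+1$ of \cite{DG}. Two other inequalities also turn out to be nearly sharp. First, $2rad(G_\delta)-diam(G_\delta)\ge4\delta-2$, against the upper bound $4\delta+1$ of \cite{CDEHV}. Second, pairwise intersecting balls of a $\delta$-hyperbolic graph share a vertex once their radii are increased by $2\delta$ \cite{CE}; in the terms of \cite{DGh}, the Helly-gap is at most $2\delta$. The balls of radius $2\delta$ in $G_\delta$ intersect pairwise and need an increase of at least $2\delta-1$.

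\medskip
Three questions remain open. We do not know whether the term $\epsilon\delta$ can be removed in linear time. Our lower bounds do not show that the coefficient 2 of the thinness in Theorem \ref{th:tree}(2) is optimal. Finally, for linear time estimates from above when $\delta$ is not given, our results place the best coefficient between 2 (conditionally) and 4.

\end{document}
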